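\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hU}{\widehat U}

\begin{document}

\title[The strong energy inequality in rough unbounded domains]{The strong energy inequality for the Navier-Stokes equations in unbounded domains with continuous boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q30, 76D05}
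\keywords{Navier-Stokes equations, strong energy inequality, unbounded domains, rough boundaries, anisotropic estimates}

\begin{abstract}
We construct weak solutions of the three-dimensional Navier-Stokes equations that satisfy Leray's strong energy inequality in every unbounded domain with uniformly continuous boundary, whatever the modulus of continuity. The result also holds, with no uniformity at infinity, for layers and pipes with continuous walls and for strictly star-shaped domains. With no boundary regularity at all, it holds for every open set that is mapped into itself by the translations in one direction. The proof estimates the work of the pressure at each time frequency, using test fields that are smoothed in a single direction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be open, and consider the Navier-Stokes equations
\begin{equation}\label{eq:ns}
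\left\{\
\begin{aligned}
&\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,\\
&u|_{\partial\Omega}=0,\qquad u(0,\cdot)=u_0
\end{aligned}
\right.
\end{equation}
in $(0,\infty)\times\Omega$. Let $\cV$ be the space of divergence-free fields in $C_c^\infty(\Omega)^3$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. For $u_0\in H$, a \emph{weak solution} is a bounded, weakly continuous map $u:[0,\infty)\to H$ that is locally square integrable with values in $V$ and satisfies
\[
(u(t),\phi)+\int_0^t(\nabla u-u\otimes u,\nabla\phi)\,dt'=(u_0,\phi),\qquad t\ge0,\quad\phi\in\cV.
\]
It satisfies the \emph{strong energy inequality} if
\begin{equation}\label{eq:sei}
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2dt'\le\|u(s)\|^2
\quad\text{for $s=0$ and a.e.\ $s>0$, and all $t\ge s$}.
\end{equation}
Leray \cite{Leray} constructed such solutions in $\R^3$. Hopf \cite{Hopf} treated arbitrary domains, but obtained the inequality only for $s=0$. The difference matters, since (\ref{eq:sei}) allows one to restart the flow at almost every time and to identify it with a strong solution. It is the standing hypothesis of Leray's structure theorem and of many regularity criteria \cite{Galdi,Sohr}.

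To prove (\ref{eq:sei}) one needs approximate solutions that converge strongly in $L^2$. In bounded domains this follows from Rellich's theorem. In unbounded domains one must rule out a loss of energy to infinity, which has been done by estimating the pressure. Smooth exterior domains were treated in this way in \cite{GM,SWW,MS}; see \cite{Palma} for a recent extension. For non-compact boundaries, the most general result we know is that of Farwig, Kozono and Sohr \cite{FKS}, who proved (\ref{eq:sei}) in uniformly $C^2$ domains. It rests on maximal regularity of the Stokes system in $L^q+L^2$, a theory that they later extended to uniformly $C^{1,1}$ domains \cite{FKS2}.

Whether uniform smoothness is needed is a long-standing question. Heywood \cite{Heywood} obtained epochs of regularity in unbounded domains by an argument that avoids (\ref{eq:sei}). Local energy inequalities are available in the interior of any domain \cite{Wolf}, and up to certain irregular boundaries \cite{Breit}. These results do not bound the energy that crosses a large sphere meeting a rough boundary.

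The purpose of this paper is to prove (\ref{eq:sei}) when the boundary is merely uniformly continuous, so that cusps of any sharpness are allowed. We also treat large classes of domains that are not uniform at infinity, and a class with no boundary regularity whatever. The case of a completely arbitrary open set is not settled here.

Let us explain the difficulty. If $\zeta$ is a cut-off function, then $\zeta u$ is not an admissible test field, and the error in the localized energy balance is the work of the pressure. In a rough domain there is no bounded right inverse of the divergence with which to correct $\zeta u$. Even a correction bounded in $H^1$ would not suffice, because the convective term would then be of order $\|u\|_{H^1}^{5/2}$, and this is not known to be integrable in time.

Our proof has three ingredients. First, we take the Fourier transform in time. On bounded sets of frequencies the work of the pressure is lower semicontinuous in any open set, so only high frequencies need an argument. Second, we correct $\zeta u$ by integrating $u$ along a flow that maps $\Omega$ into itself. The correction gains one derivative in one direction only. This lowers the exponent $5/2$ to its two-dimensional value $2$. Third, the correction is not symmetric, so it does not pair with $\partial_tu$ to an exact derivative. We control this term by proving that averages of $u$ along the flow have exactly half a derivative in time.

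Several of the tools are borrowed. The Fourier transform in time was applied to weak solutions by Lions \cite{Lions}. Anisotropic inequalities like the one we use appear in \cite{CDGG,CT}. Inward flows for bounded domains of class $C^0$ were constructed by Ball and Zarnescu \cite{BZ}, and Savar\'e \cite{Savare} used one-sided translations as test functions in Lipschitz domains. The correction itself is Cartan's homotopy formula.

Section \ref{sec:main} contains the statements. In Section \ref{sec:est} we derive the basic estimates and prove Theorem \ref{thm:mono}. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow}, and Section \ref{sec:concl} concludes. Three auxiliary results are proved in the appendices.

Our conventions are as follows. Functions on $\Omega$ are extended by zero, and all Lebesgue and Sobolev spaces are taken over $\R^3$ unless indicated otherwise. They are complexified when we use the Fourier transform. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and set
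\[
\|a\|_*=\|a\|^{1/2}\|a\|_{H^1}^{1/2},\qquad \Lambda=(1-\Delta)^{1/2},\qquad (a\otimes b,\nabla\phi)=\int a_ib_j\,\overline{\partial_i\phi_j}\,dx.
\]
Note that $\|a\|_{L^3}\le C\|a\|_*$. The class $C_b^\infty$ consists of the functions that are bounded together with all their derivatives. Points are written $x=(x',x_3)$, and $B_R=\{|x|<R\}$. Constants $C$ may depend on $\Omega$, on the vector field $X$ below and on $\|u_0\|$. They never depend on the approximation index $n$.

\section{Main results}\label{sec:main}

Let $\rho_n$ be a standard mollifier at scale $1/n$. We denote by $u_n$ the solution of Leray's regularization of (\ref{eq:ns}), in which $u\cdot\nabla u$ is replaced by $(\rho_n*u)\cdot\nabla u$. Its construction is recalled in Section \ref{sec:est}. The first result makes no assumption on the regularity of $\partial\Omega$.

\begin{theorem}\label{thm:mono}
Let $\Omega\subset\R^3$ be an open set such that $\Omega+se\subset\Omega$ for some unit vector $e$ and all $s\ge0$. Then, for every $u_0\in H$, a subsequence of $u_n$ converges in $L^2((0,T)\times\Omega)$, for all $T<\infty$, to a weak solution of (\ref{eq:ns}) that satisfies (\ref{eq:sei}).
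\end{theorem}

This covers the cylinder $\omega\times\R$ over an arbitrary open set $\omega\subset\R^2$. It also covers $\{x_3>h(x')\}$ for every upper semicontinuous $h:\R^2\to[-\infty,\infty]$. In the second result the direction may vary from point to point.

\begin{theorem}\label{thm:flow}
Let $\Omega\subset\R^3$ be open. Assume that there is a vector field $X\in C_b^\infty(\R^3;\R^3)$, with flow $\Phi_s$, such that
\begin{equation}\label{eq:hyp}
\Phi_s(\overline\Omega)\subset\Omega\quad\text{for all }s>0,\qquad\inf_{\partial\Omega}|X|>0.
\end{equation}
Then the conclusion of Theorem \ref{thm:mono} holds.
\end{theorem}

We call $\partial\Omega$ \emph{uniformly continuous} if there are $r>0$ and a modulus of continuity $\varpi$ with the following property. For each $x_0\in\partial\Omega$, in suitable orthonormal coordinates centered at $x_0$, one has $\Omega\cap B_r=\{y\in B_r:y_3>h(y')\}$ for a function $h$ with modulus of continuity $\varpi$.

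\begin{corollary}\label{cor:ex}
For every $u_0\in H$ there is a weak solution satisfying (\ref{eq:sei}) in each of the following cases.
\begin{itemize}
\item[(i)] $\partial\Omega$ is uniformly continuous.
\item[(ii)] $\Omega=\{-h_1(x')<x_3<h_2(x')\}$, where $h_1,h_2$ are continuous and bounded below by a positive constant.
\item[(iii)] $\Omega=\{|x'|<g(x_3)\}$, where $g>0$ is continuous and, near each of $\pm\infty$, is monotone or bounded away from zero.
\item[(iv)] $0\in\Omega$ and $\theta\overline\Omega\subset\Omega$ for all $0<\theta<1$.
\end{itemize}
\end{corollary}

\begin{proof}
We verify (\ref{eq:hyp}). Case (i) is Lemma \ref{lem:field} below. In case (ii) take $X=-(\tanh x_3)e_3$, and in case (iv) take $X=-x/\sqrt{1+|x|^2}$. In case (iii) take $X=(-x'/\sqrt{1+|x'|^2},\,b(x_3))$. Here $b$ is smooth, equals $\mp1$ near each end $\pm\infty$ at which $g$ decreases to zero, keeps that sign on a half-line where $g$ is monotone, and vanishes elsewhere. Along the flow $g(x_3)$ does not decrease, while $|x'|$ decreases strictly unless it is zero.
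\end{proof}

\begin{remark}
Case (i) contains the uniformly $C^2$ domains of \cite{FKS}, as well as all uniformly Lipschitz and uniformly H\"older domains. Cases (ii)--(iv) and Theorem \ref{thm:mono} go beyond \cite{FKS} even for smooth boundaries. For example, the walls may oscillate arbitrarily fast at infinity, and a pipe may close up at any rate.
\end{remark}

Two auxiliary results will be used. The first is an anisotropic form of Ladyzhenskaya's inequality, proved in Appendix \ref{app:aniso}.

\begin{lemma}\label{lem:aniso}
Let $X\in C_b^\infty$, and let $\Sigma\subset\R^3$ be a measurable set on which $|X|\ge c_0>0$. For $a,b\in H^1$, $\lambda\ge1$ and $g\in L^2$ with $X\cdot\nabla g\in L^2$,
\[
\int_\Sigma|a||b||g|\,dx\le C\|a\|_*\|b\|_*\big(\lambda^{1/2}\|g\|+\lambda^{-1/2}\|X\cdot\nabla g\|\big).
\]
\end{lemma}

The second is a uniform version of the construction in \cite{BZ}, proved in Appendix \ref{app:field}.

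\begin{lemma}\label{lem:field}
If $\partial\Omega$ is uniformly continuous, then some $X\in C_b^\infty$ satisfies (\ref{eq:hyp}).
\end{lemma}

\section{Estimates for $u_n$ and the proof of Theorem \ref{thm:mono}}\label{sec:est}

\subsection{Reduction to the work of the pressure}
In this subsection $\Omega$ is any open set. The map $u\mapsto(\rho_n*u)\otimes u$ is locally Lipschitz from $H$ to $L^2$. The linear Stokes theory in $V\subset H\subset V'$ and the contraction principle therefore give a unique local solution $u_n$. Since $\rho_n*u_n$ is divergence-free,
\begin{equation}\label{eq:en}
\|u_n(t)\|^2+2\int_s^t\|\nabla u_n\|^2dt'=\|u_n(s)\|^2,\qquad0\le s\le t,
\end{equation}
and the solution is global.

For $\phi\in\cV$ the functions $(u_n,\phi)$ are equicontinuous in time. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t\ge0$, and hence $u_n(t)\to u(t)$ in $H^{-1}(B_R)$ for every $R$. Interpolating with (\ref{eq:en}), we find that $u_n$ and $\rho_n*u_n$ converge to $u$ in $L^2(0,T;L^4(B_R))$. Thus $u$ is a weak solution. We write $u_\infty=u$.

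It is convenient to work on the whole time axis. Let $A$ be the Stokes operator. For $t\ge0$ put $a_n=\rho_n*u_n$ and $a_\infty=u$. For $t<0$ put $u_n(t)=e^{-|t|A}u_0$ and $a_n(t)=0$. Define
\[
U_n=e^{-|t|}u_n,\qquad F_n=a_n\otimes U_n,\qquad f=2\cdot1_{\{t<0\}}(1-\Delta)U_n.
\]
The force $f$ does not depend on $n$, and for $\phi\in V$
\begin{equation}\label{eq:U}
\frac d{dt}(U_n,\phi)+(U_n,\phi)+(\nabla U_n-F_n,\nabla\phi)=\langle f,\phi\rangle\quad\text{on }\R.
\end{equation}
By (\ref{eq:en}) and the bound $\|F_n\|\le Ce^{-|t|}\|u_n\|_{H^1}^{3/2}$, we have for all $n\le\infty$
\begin{equation}\label{eq:bounds}
\|U_n\|_{(L^1\cap L^2)(\R;H^1)}+\big\|\,\|a_n\|_*\|U_n\|_*\big\|_{L^2(\R)}+\|F_n\|_{L^1(\R;L^2)}+\|f\|_{(L^1\cap L^2)(\R;H^{-1})}\le C.
\end{equation}
Moreover, for every $R$,
\begin{equation}\label{eq:loc}
U_n\to U_\infty\ \text{ in }(L^1\cap L^2)(\R;L^2(B_R)),\qquad F_n\to F_\infty\ \text{ in }L^1(\R;L^2(B_R)).
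\end{equation}

Both theorems follow once we show that
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_\R\int_{|x|>R}|U_n|^2\,dx\,dt=0.
\end{equation}
Indeed, (\ref{eq:loc}) and (\ref{eq:tight}) give $u_n\to u$ in $L^2((0,T)\times\Omega)$. Along a further subsequence, $\|u_n(s)\|\to\|u(s)\|$ for $s=0$ and a.e.\ $s>0$. Then (\ref{eq:sei}) follows from (\ref{eq:en}) by lower semicontinuity.

We drop the index $n$ from statements that hold for every $n\le\infty$. A hat denotes the unitary Fourier transform in time, with dual variable $\tau$. By (\ref{eq:bounds}), $\hU=\hU(\tau)$ belongs to $V$ for every $\tau$. For $\phi\in H^1$ set
\begin{equation}\label{eq:r}
q_\tau(\phi)=(\hU,\phi)+(\nabla\hU-\widehat F,\nabla\phi)-\langle\widehat f,\phi\rangle,\qquad
r_\tau(\phi)=i\tau(\hU,\phi)+q_\tau(\phi).
\end{equation}
Equation (\ref{eq:U}) says that $r_\tau$ vanishes on $V$; formally, $r_\tau$ is minus the transformed pressure gradient. We write $\phi\equiv\psi$ if $\phi-\psi\in V$, so that $r_\tau(\phi)=r_\tau(\psi)$ in this case.

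\begin{lemma}\label{lem:out}
Let $\zeta\in C_c^\infty(\R^3;[0,1])$ and $\eta=1-\zeta$. For $n<\infty$,
\[
\int_\R\int\eta|U_n|^2dx\,dt\le-\int_\R\Real r^n_\tau(\zeta\hU_n)\,d\tau+C\|\nabla\zeta\|_{L^\infty}+C\|\eta f\|_{L^2(\R;H^{-1})}.
\]
\end{lemma}

\begin{proof}
Since $r_\tau(\hU)=0$ and $(\hU,\eta\hU)$ is real, we have $-\Real r_\tau(\zeta\hU)=\Real q_\tau(\eta\hU)$. For finite $n$ the field $a$ is bounded, so $F\in L^2(\R;L^2)$. By Plancherel's theorem and $\dive a=0$, the integral of $\Real q_\tau(\eta\hU)$ equals
\[
\int_\R\int\Big(\eta\big(|U|^2+|\nabla U|^2\big)+\tfrac12\nabla\eta\cdot\nabla|U|^2-\tfrac12(a\cdot\nabla\eta)|U|^2\Big)dx\,dt-\int_\R\langle\eta f,U\rangle\,dt.
\]
The claim follows from (\ref{eq:bounds}) and $\int|a||U|^2dx\le C\|a\|_*\|U\|_*\|U\|_{H^1}$.
\end{proof}

The last term in Lemma \ref{lem:out} tends to zero if $\zeta=1$ on balls that exhaust $\R^3$ and $\nabla\zeta$ stays bounded. It remains to estimate $r_\tau(\zeta\hU)$. The right norm for test fields is
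\[
\|\phi\|_Y=\|\phi\|_{H^1}+\sup\Big\{\int_\Omega|a||b||\nabla\phi|\,dx:\ \|a\|_*\le1,\ \|b\|_*\le1\Big\}.
\]
Since $H^{1/2}\subset L^3$, we have
\begin{equation}\label{eq:Y32}
\|\phi\|_Y\le C\|\phi\|_{H^{3/2}}.
\end{equation}

\begin{lemma}\label{lem:q}
Let $m\in\{1/2,1\}$, and let $T$ be a linear map on $V$ with $\|Tw\|_Y\le c\|w\|_{H^m}$. For every measurable $E\subset\R$,
\[
\int_E|q_\tau(T\hU)|\,d\tau\le Cc\Big(\int_E\|\hU\|_{H^m}^2d\tau\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is bounded. Choose a measurable $\sigma(\tau)$ of modulus one with $q_\tau(\sigma T\hU)=|q_\tau(T\hU)|$, and define $W$ by $\widehat W=1_E\sigma\hU$. By Parseval's identity, the left-hand side equals
\[
\int_\R\big[(U,TW)+(\nabla U-a\otimes U,\nabla TW)-\langle f,TW\rangle\big]dt.
\]
As $U$ vanishes outside $\Omega$, the integrand is at most $(\|U\|_{H^1}+\|a\|_*\|U\|_*+\|f\|_{H^{-1}})\|TW\|_Y$. Now use (\ref{eq:bounds}) and Plancherel's theorem.
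\end{proof}

\subsection{Test fields}
From now on we assume the hypothesis of one of the two theorems. For Theorem \ref{thm:mono} we take $X=e=e_3$ and $\chi=0$. For Theorem \ref{thm:flow} we choose $\chi\in C_b^\infty$, with values in $[0,1]$, that is supported at a positive distance from $\R^3\setminus\Omega$ and equals $1$ at all points of $\Omega$ outside a thin neighborhood of $\partial\Omega$. If this neighborhood is thin enough, then in both cases
\[
\Phi_s(\Omega)\subset\Omega\quad(s\ge0),\qquad|X|\ge c_0>0\ \text{ on }\ \Sigma=\{x\in\Omega:\chi(x)\ne1\}.
\]

Let $P_s$ be the Piola transform,
\[
(P_sv)(\Phi_s(x))=\frac{D\Phi_s(x)\,v(x)}{\det D\Phi_s(x)}.
\]
It is a strongly continuous group on $H^m$, with norm at most $Ce^{C|s|}$ for $|m|\le2$, and $P_s\cV\subset\cV$ for $s\ge0$. Its generator is $-\cL$, where
\[
\cL v=X\cdot\nabla v-v\cdot\nabla X+(\dive X)v=\curl(v\times X)+X\dive v.
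\]
The formal adjoint is $\cL^*=-\cL+G$, where $G$ is multiplication by a bounded matrix. For large $\lambda_0\ge1$ and $\lambda\ge\lambda_0$, the resolvent
\[
K_\lambda=(\lambda+\cL)^{-1}=\int_0^\infty e^{-\lambda s}P_s\,ds
\]
preserves $H$ and $V$, and
\begin{equation}\label{eq:K}
\lambda\|K_\lambda v\|_{H^m}+\|\cL K_\lambda v\|_{H^m}\le C\|v\|_{H^m},\qquad|m|\le2.
\end{equation}
We also require $\lambda_0\ge\|G\|_{L^\infty}$.

Let $D$ denote either $K_\lambda$ or $D_\delta=\int_0^\delta P_s\,ds$, and note that $\cL D_\delta=1-P_\delta$. For $\zeta\in C_c^\infty(\R^3)$ and $v\in V$,
\begin{equation}\label{eq:cartan}
\zeta\cL Dv\equiv-\nabla\zeta\times(Dv\times X).
\end{equation}
Indeed, the difference of the two sides is $\curl(\zeta Dv\times X)$. For $v\in\cV$ this is an integral of elements of $\cV$ that converges in $H^1$. Both sides of (\ref{eq:cartan}) are continuous from $V$ to $H^1$, so the general case follows.

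\begin{lemma}\label{lem:K}
Let $v\in L^2$ and $\lambda\ge\lambda_0$. Let $M$ be a matrix field in $W^{1,\infty}$, and let $Q$ be a bounded operator on $L^2$ that commutes with every $K_\mu$. Then
\begin{subequations}
\begin{align}
\Real(v,K_\lambda v)&\ge\tfrac\lambda2\|K_\lambda v\|^2,\label{eq:pos}\\
|(v,MQK_\lambda v)|&\le C\|M\|_{W^{1,\infty}}\|Q\|\int_\lambda^\infty\|K_\mu v\|^2d\mu,\label{eq:bil}\\
\|v\|_{H^{-3/8}}^2&\le C\int_{\lambda_0}^\infty\mu^{1/4}\|K_\mu v\|^2d\mu.\label{eq:iso}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By density we may assume $v\in H^1$. With $y=K_\lambda v$ we have $\Real(v,y)=\lambda\|y\|^2+\frac12(Gy,y)$, which gives (\ref{eq:pos}).

For $z\in L^2$ we have $(v,MK_\mu z)=(K_\mu v,(\mu+\cL^*)MK_\mu z)$. By (\ref{eq:K}), this is at most $C\|M\|_{W^{1,\infty}}\|K_\mu v\|\|z\|$ in modulus. Take $z=QK_\mu v$ and use $K_\lambda=\int_\lambda^\infty K_\mu^2\,d\mu$ to obtain (\ref{eq:bil}).

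Finally, $(\mu^2-\Delta)^{-1/2}(\mu+\cL)$ is bounded on $L^2$ uniformly for $\mu\ge1$. Hence $\|(\mu^2-\Delta)^{-1/2}v\|\le C\|K_\mu v\|$, and (\ref{eq:iso}) follows from
\begin{equation}\label{eq:symbol}
\int_{\lambda_0}^\infty\frac{\mu^{1/4}\,d\mu}{\mu^2+k^2}\ge C^{-1}(1+k^2)^{-3/8},\qquad k\in\R.\qedhere
\end{equation}
\end{proof}

The field $X$ may vanish inside $\Omega$, and there $K_\lambda$ does not smooth. To deal with this we introduce
\[
\Pi=\curl\,\chi\Lambda^{-2}\chi\,\curl,\qquad S=1-\Pi.
\]
These operators are symmetric in $L^2$ and bounded on every $H^m$. The curl of an $H^2$ field supported at a positive distance from $\R^3\setminus\Omega$ belongs to $V$, by truncation and mollification. Thus $\Pi H^1\subset V$. It follows that $S$ preserves $V$ and $H$, and that
\begin{equation}\label{eq:S}
S\psi\equiv\psi\quad\text{for every }\psi\in H^1.
\end{equation}

\begin{lemma}\label{lem:S}
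For $\lambda\ge1$ and $\psi\in H^1$,
\[
\|S\psi\|_Y\le C\big(\lambda^{1/2}\|\psi\|_{H^1}+\lambda^{-1/2}\|\cL\psi\|_{H^1}+\|\dive\psi\|_{H^{1/2}}\big).
\]
\end{lemma}

\begin{proof}
Commute the factors $\chi$ to the left in $\Pi$, and use $\curl\curl=\nabla\dive+\Lambda^2-1$. This gives
\[
S\psi=(1-\chi^2)\psi-\chi^2\Lambda^{-2}\nabla\dive\psi+\mathcal R\psi,
\]
where $\mathcal R$ is a pseudodifferential operator of order $-1$. The last two terms are handled by (\ref{eq:Y32}). In $\Omega$, the gradient of the first is bounded by $1_\Sigma|\nabla\psi|+C|\psi|$. The contribution of $|\psi|$ is controlled by $\|\psi\|_{L^3}$. To the other part we apply Lemma \ref{lem:aniso} with $g=\nabla\psi$, noting that $\|X\cdot\nabla g\|\le C(\|\cL\psi\|_{H^1}+\|\psi\|_{H^1})$.
\end{proof}

\subsection{Half a derivative in time}
For $w\in L^2$ define
\[
\cN(w)^2=\|w\|_{H^{-3/8}}^2+\int_{\lambda_0}^\infty\mu^{1/4}\|K_\mu Sw\|^2d\mu.
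\]

\begin{proposition}\label{prop:time}
We have $\displaystyle\int_\R|\tau|\,\cN(\hU)^2\,d\tau\le C$.
\end{proposition}

\begin{proof}
The field $SK_\mu S\hU$ belongs to $V$, so $r_\tau$ vanishes on it. By the symmetry of $S$ and (\ref{eq:pos}),
\[
\tfrac\mu2|\tau|\,\|K_\mu S\hU\|^2\le|\tau|\,|(S\hU,K_\mu S\hU)|=|q_\tau(SK_\mu S\hU)|.
\]
For $w\in V$ the field $K_\mu Sw$ is divergence-free. Lemma \ref{lem:S} with $\lambda=\mu$ and (\ref{eq:K}) give $\|SK_\mu Sw\|_Y\le C\mu^{-1/2}\|w\|_{H^1}$. Hence, by Lemma \ref{lem:q},
\[
\int_\R|\tau|\,\|K_\mu S\hU\|^2d\tau\le C\mu^{-3/2}.
\]
Multiplying by $\mu^{1/4}$ and integrating, we bound the second part of $\cN$. By (\ref{eq:iso}) this also bounds $\int|\tau|\,\|S\hU\|^2_{H^{-3/8}}d\tau$.

Next we test with $\Pi\Lambda^{-3/4}\Pi\hU\in V$, which gives
\[
|\tau|\,\|\Pi\hU\|_{H^{-3/8}}^2=|q_\tau(\Pi\Lambda^{-3/4}\Pi\hU)|.
\]
The operator $\Pi\Lambda^{-3/4}\Pi$ maps $H^1$ to $H^{3/2}$, so (\ref{eq:Y32}) and Lemma \ref{lem:q} apply. Since $\hU=S\hU+\Pi\hU$, the proof is complete.
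\end{proof}

For the rest of the paper we fix $\zeta_1\in C_c^\infty(B_2;[0,1])$ with $\zeta_1=1$ on $B_1$, and put $\zeta_R(x)=\zeta_1(x/R)$ for $R\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Here $S=1$, $\cL=\partial_3$, and $P_s$ is a translation. Thus $K_\lambda$ is defined for all $\lambda>0$, has norm $1/\lambda$, and satisfies (\ref{eq:cartan}). Since $v=\lambda K_\lambda v+\cL K_\lambda v$, the choice $\lambda=1/R$ gives, for $v\in V$,
\[
\zeta_Rv\equiv T_Rv:=R^{-1}M(x/R)K_{1/R}v,\qquad M(x)z=\zeta_1(x)z-\nabla\zeta_1(x)\times(z\times e_3).
\]
A single operator $T_R$ is not small, so we average over many radii. For $J\ge1$ let
\[
\zeta=\frac1J\sum_{j=J+1}^{2J}\zeta_{2^j},\qquad T=\sum_{j=J+1}^{2J}T_{2^j},\qquad\text{so that}\quad\zeta v\equiv J^{-1}Tv.
\]
We claim that the following bounds hold uniformly in $J$:
\begin{equation}\label{eq:T}
\|Tv\|_Y\le C\|v\|_{H^1},\qquad|(v,Tv)|\le C\,\cN(v)^2,\qquad v\in V.
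\end{equation}

Since $M$ is supported in $B_2$,
\[
|T_Rv(x)|\le\frac CR\int_\R e^{-(|x_3|+|y_3|)/R}\,|v(x',y_3)|\,dy_3.
\]
The sum of these kernels over dyadic $R$ is at most $C/(|x_3|+|y_3|)$. By Hilbert's inequality, $T$ is bounded on $L^2$. The operators $\partial_3T_R$ and $T_R\partial_3$, and the commutators $[\partial_k,T_R]$, have norm at most $C/R$ on $L^2$ and on $H^1$, and these bounds are summable. Hence $T$ and $\partial_3T$ are bounded on $H^1$. Also $\dive Tv=J\nabla\zeta\cdot v$, with $J\nabla\zeta$ bounded in $W^{1,\infty}$. The first bound in (\ref{eq:T}) now follows from Lemma \ref{lem:S} with $\lambda=1$.

Put $\Lambda_3=(1-\partial_3^2)^{1/2}$. We have seen that $\Lambda_3T$ and $T\Lambda_3$ are bounded on $L^2$. By interpolation, so is $\Lambda_3^{1/2}T\Lambda_3^{1/2}$. Therefore $|(v,Tv)|\le C\|\Lambda_3^{-1/2}v\|^2$. The multiplier $K_\mu$ has squared modulus $(\mu^2+k^2)^{-1}$ at vertical frequency $k$, so (\ref{eq:symbol}) yields the second bound in (\ref{eq:T}).

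By (\ref{eq:r}), (\ref{eq:T}), Lemma \ref{lem:q} and Proposition \ref{prop:time},
\[
\int_\R|r_\tau(\zeta\hU)|\,d\tau=\frac1J\int_\R|r_\tau(T\hU)|\,d\tau\le\frac CJ.
\]
The function $\zeta$ equals $1$ on $B_{2^J}$, has compact support, and satisfies $|\nabla\zeta|\le C2^{-J}$. Letting $J\to\infty$ in Lemma \ref{lem:out}, we obtain (\ref{eq:tight}).
\end{proof}

\section{The proof of Theorem \ref{thm:flow}}\label{sec:flow}

We now assume (\ref{eq:hyp}). The proof rests on two statements about high frequencies. The first concerns the limit solution and is uniform in the radius:
\begin{equation}\label{eq:far}
\lim_{N\to\infty}\ \sup_{R\ge1}\int_{|\tau|>N}|r^\infty_\tau(\zeta_R\hU_\infty)|\,d\tau=0.
\end{equation}
The second concerns a fixed radius and is uniform in $n$:
\begin{equation}\label{eq:near}
\lim_{N\to\infty}\ \sup_n\int_{|\tau|>N}|r^n_\tau(\zeta_R\hU_n)|\,d\tau=0\qquad\text{for each }R\ge1.
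\end{equation}
They are proved in Sections \ref{sec:far} and \ref{sec:near}. Let us first deduce the theorem from them.

Fix $R$ and $\tau$, and write $\zeta=\zeta_R$. We have
\[
\Real r^n_\tau(\zeta\hU_n)=\int\zeta\big(|\hU_n|^2+|\nabla\hU_n|^2\big)dx
+\Real\Big[(\nabla\hU_n,\nabla\zeta\otimes\hU_n)-(\widehat F_n,\nabla(\zeta\hU_n))-\langle\widehat f,\zeta\hU_n\rangle\Big].
\]
By (\ref{eq:bounds}), this is bounded uniformly in $n$ and $\tau$. By (\ref{eq:bounds}) and (\ref{eq:loc}), $\hU_n$ converges weakly in $H^1$, while $\hU_n$ and $\widehat F_n$ converge strongly in $L^2(B_{2R})$. Every term therefore converges, except $\int\zeta|\nabla\hU_n|^2$, which is lower semicontinuous. Fatou's lemma on $\{|\tau|\le N\}$ and (\ref{eq:near}) give
\[
\liminf_{n\to\infty}\int_\R\Real r^n_\tau(\zeta_R\hU_n)\,d\tau\ge-\int_\R|r^\infty_\tau(\zeta_R\hU_\infty)|\,d\tau.
\]

Now let $R\to\infty$. For each $\tau$ we have $\zeta_R\hU_\infty\to\hU_\infty$ in $H^1$. Hence $r^\infty_\tau(\zeta_R\hU_\infty)\to r^\infty_\tau(\hU_\infty)=0$, boundedly on bounded sets of $\tau$. By (\ref{eq:far}), the last integral tends to zero. Lemma \ref{lem:out} then yields (\ref{eq:tight}), and Theorem \ref{thm:flow} follows.

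In both remaining proofs we take $w\in V$, put $v=Sw\in V$, and split $\zeta w=\zeta v+\zeta\Pi w$. The field $\zeta\chi\Lambda^{-2}\chi\curl w$ belongs to $H^2$ and has compact support in $\Omega$. Its curl lies in $V$, so
\begin{equation}\label{eq:Z0}
\zeta\Pi w\equiv Z_0w:=-\nabla\zeta\times(\chi\Lambda^{-2}\chi\curl w).
\end{equation}
For $|m|\le1$, the operator $Z_0$ maps $H^m$ to $H^{m+1}$, uniformly in $R\ge1$.

\subsection{A proof of (\ref{eq:far})}\label{sec:far}
In this subsection the constants are independent of $R$. Let $K=K_{\lambda_0}$. From $v=\lambda_0Kv+\cL Kv$ and (\ref{eq:cartan}),
\[
\zeta v\equiv\psi:=MKv,\qquad Mz=\lambda_0\zeta z-\nabla\zeta\times(z\times X).
\]
The matrix $M$ is bounded in $W^{2,\infty}$, and $\dive\psi=\dive(\zeta v)=\nabla\zeta\cdot v$. Lemma \ref{lem:S} with $\lambda=1$ and (\ref{eq:K}) give $\|S\psi\|_Y\le C\|w\|_{H^1}$. By (\ref{eq:bil}),
\[
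|(w,S\psi)|=|(v,MKv)|\le C\,\cN(w)^2.
\]
For the other part we have $\|Z_0w\|_Y\le C\|w\|_{H^1}$ by (\ref{eq:Y32}), and
\[
|(w,Z_0w)|\le\|w\|_{H^{-3/8}}\|Z_0w\|_{H^{3/8}}\le C\,\cN(w)^2.
\]
By (\ref{eq:S}) and (\ref{eq:Z0}), $\zeta w\equiv S\psi+Z_0w$. We take $w=\hU_\infty$ and apply Lemma \ref{lem:q} to obtain
\[
\int_{|\tau|>N}|r^\infty_\tau(\zeta_R\hU_\infty)|\,d\tau
\le C\int_{|\tau|>N}|\tau|\,\cN(\hU_\infty)^2d\tau+C\Big(\int_{|\tau|>N}\|\hU_\infty\|_{H^1}^2d\tau\Big)^{1/2}.
\]
By Proposition \ref{prop:time} and (\ref{eq:bounds}), both terms are tails of convergent integrals. This proves (\ref{eq:far}).

\subsection{A proof of (\ref{eq:near})}\label{sec:near}
Here $R$ is fixed, and the constants may depend on it. The tails just used need not be small uniformly in $n$. Instead we follow the flow for a short time $\delta\le1/\lambda_0$. This makes one part of the correction small and the other part compact.

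Since $v=\cL D_\delta v+P_\delta v$, formula (\ref{eq:cartan}) gives
\[
\zeta v\equiv\psi+\zeta P_\delta v,\qquad\psi=MD_\delta v,\qquad Mz=-\nabla\zeta\times(z\times X).
\]

\emph{The small part.} We have $\|\psi\|_{H^1}\le C\delta\|v\|_{H^1}$ and $\|\cL\psi\|_{H^1}\le C\|v\|_{H^1}$. Moreover, $\dive\psi=\nabla\zeta\cdot(v-P_\delta v)$. The field $v-P_\delta v=D_\delta\cL v$ has $L^2$ norm at most $C\delta\|v\|_{H^1}$ and $H^1$ norm at most $C\|v\|_{H^1}$. Hence $\|\dive\psi\|_{H^{1/2}}\le C\delta^{1/2}\|v\|_{H^1}$. Lemma \ref{lem:S} with $\lambda=1/\delta$ gives
\[
\|S\psi\|_Y\le C\delta^{1/2}\|w\|_{H^1}.
\]
Next, $D_\delta=QK_{1/\delta}$ with $Q=\delta^{-1}D_\delta+1-P_\delta$ and $\|Q\|\le C$. By (\ref{eq:bil}),
\[
|(w,S\psi)|=|(v,MD_\delta v)|\le C\int_{1/\delta}^\infty\|K_\mu v\|^2d\mu\le C\delta^{1/4}\cN(w)^2.
\]
With $w=\hU$, Lemma \ref{lem:q} and Proposition \ref{prop:time} yield
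\begin{equation}\label{eq:small}
\int_\R|r_\tau(S\psi)|\,d\tau\le C\delta^{1/4}.
\end{equation}

\emph{The compact part.} The field $y=P_\delta v$ is divergence-free and supported in the closed set $\Phi_\delta(\overline\Omega)$. By (\ref{eq:hyp}), this set meets $\supp\zeta$ in a compact subset of $\Omega$. So there is $\theta\in C_c^\infty(\Omega)$, independent of $w$, with $\supp\theta\subset\supp\zeta$ and $\zeta y=\theta y$. We have $y=\Lambda^{-2}y+\curl\Lambda^{-2}\curl y$ and $\curl(\theta\Lambda^{-2}\curl y)\in V$. Therefore
\[
\zeta P_\delta v\equiv Z_1w:=\theta\Lambda^{-2}y-\nabla\theta\times\Lambda^{-2}\curl y.
\]
Let $Z=Z_0+Z_1$, so that
\begin{equation}\label{eq:split}
\zeta w\equiv S\psi+Zw.
\end{equation}
For $|m|\le1$, the operator $Z$ maps $H^m$ to $H^{m+1}$ with norm at most $C_\delta$, and $Zw$ is supported in $B_{2R}$.

We have $\|w\|_{H^{1/2}}\le\|w\|_{H^1}^{7/11}\|w\|_{H^{-3/8}}^{4/11}$. By H\"older's inequality, (\ref{eq:bounds}) and Proposition \ref{prop:time},
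\[
\int_{|\tau|>N}\|\hU\|_{H^{1/2}}^2d\tau\le CN^{-4/11}.
\]
Thus (\ref{eq:Y32}) and Lemma \ref{lem:q} with $m=1/2$ give
\begin{equation}\label{eq:qZ}
\int_{|\tau|>N}|q_\tau(Z\hU)|\,d\tau\le C_\delta N^{-2/11}.
\end{equation}

For the time derivative we use the following compactness lemma, proved in Appendix \ref{app:comp}.

\begin{lemma}\label{lem:comp}
Let $\vartheta\in C_c^\infty(\R^3)$ and $\epsilon>0$. There are finitely many $\phi_j\in\cV$ such that
\[
\|\vartheta w\|_{H^{-5/8}}^2\le\epsilon\,\cN(w)^2+\sum_j|(w,\phi_j)|^2\qquad\text{for all }w\in H.
\]
\end{lemma}

We take $\vartheta=\zeta_{2R}$, so that
\[
|(w,Zw)|=|(\vartheta w,Zw)|\le C_\delta\|\vartheta w\|_{H^{-5/8}}\|w\|_{H^{-3/8}}.
\]
Since $\phi_j\in V$, we have $|\tau|\,|(\hU,\phi_j)|=|q_\tau(\phi_j)|$. By (\ref{eq:bounds}) and Plancherel's theorem, the right-hand side is bounded in $L^2(d\tau)$. Hence
\[
\int_{|\tau|>N}|\tau|\,|(\hU,\phi_j)|^2d\tau\le C_j/N.
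\]
The Cauchy-Schwarz inequality, Lemma \ref{lem:comp} and Proposition \ref{prop:time} now give
\begin{equation}\label{eq:tZ}
\int_{|\tau|>N}|\tau|\,|(\hU,Z\hU)|\,d\tau\le C_\delta\big(\epsilon+C_\epsilon/N\big)^{1/2}.
\end{equation}

Combining (\ref{eq:small})--(\ref{eq:tZ}), we arrive at
\[
\limsup_{N\to\infty}\ \sup_n\int_{|\tau|>N}|r^n_\tau(\zeta_R\hU_n)|\,d\tau\le C\delta^{1/4}+C_\delta\,\epsilon^{1/2}.
\]
Let first $\epsilon\to0$ and then $\delta\to0$. This proves (\ref{eq:near}), and with it Theorem \ref{thm:flow}.

\begin{remark}
The strict inclusion in (\ref{eq:hyp}) is used only to construct $\theta$, and only on a bounded set. No bound on $C_\delta$ in terms of $R$ is needed. This is why the walls in Corollary \ref{cor:ex}(ii)--(iv) need not have a common modulus of continuity.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that Leray's approximations are strongly compact, and that their limits satisfy the strong energy inequality, in two classes of unbounded sets. The first consists of the open sets that are invariant under the translations in one direction. The second consists of the open sets with a uniformly smooth inward flow, and contains all domains with uniformly continuous boundary. Smoothness of the boundary is replaced by a one-sided flow, which reduces the convective term to its two-dimensional strength and provides half a derivative in time.

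The problem remains open for arbitrary open sets, including smooth ones that satisfy neither hypothesis. The treatment of bounded frequencies in Section \ref{sec:flow} uses no geometry. Hence (\ref{eq:sei}) holds in any open set for which (\ref{eq:far}) and (\ref{eq:near}) can be verified.

\appendix

\section{Proof of Lemma \ref{lem:aniso}}\label{app:aniso}

First let $Q=Q'\times I$ be a fixed cube. The function $\alpha(x')=\|a(x',\cdot)\|_{L^2(I)}$ satisfies $|\nabla'\alpha|\le\|\nabla'a(x',\cdot)\|_{L^2(I)}$. The two-dimensional Ladyzhenskaya inequality gives
\[
\|a\|_{L^4(Q';L^2(I))}^2\le C\|a\|_{L^2(Q)}\|a\|_{H^1(Q)}.
\]
The one-dimensional Sobolev inequality gives, for $\lambda\ge1$,
\[
\|g\|_{L^2(Q';L^\infty(I))}^2\le C\big(\lambda\|g\|_{L^2(Q)}^2+\lambda^{-1}\|\partial_3g\|_{L^2(Q)}^2\big).
\]
By H\"older's inequality, the lemma holds on $Q$ with $X=e_3$ and with all norms taken over $Q$.

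For $x_0\in\Sigma$ choose orthonormal vectors $n_1,n_2$ perpendicular to $X(x_0)$, and consider the map
\[
y\mapsto\Phi_{y_3}(x_0+y_1n_1+y_2n_2).
\]
Since $X\in C_b^\infty$ and $|X(x_0)|\ge c_0$, it is a diffeomorphism on a cube whose size does not depend on $x_0$. Its bi-Lipschitz constants are uniform, its image contains a ball of fixed radius about $x_0$, and it transforms $X\cdot\nabla$ into $\partial_3$. We can therefore cover $\Sigma$ by such images $O_j$ with bounded overlap. On each of them,
\[
\int_{O_j}|a||b||g|\le C\Big(\|a\|_{L^2(O_j)}\|a\|_{H^1(O_j)}\|b\|_{L^2(O_j)}\|b\|_{H^1(O_j)}\Big)^{1/2}\big(\lambda^{1/2}\|g\|+\lambda^{-1/2}\|X\cdot\nabla g\|\big).
\]
Sum over $j$ and apply H\"older's inequality with four exponents equal to $4$. \qed

\section{Proof of Lemma \ref{lem:field}}\label{app:field}

Let $\{x_i\}$ be a maximal $r/8$-separated subset of $\partial\Omega$, and let $\nu_i$ be the vertical unit vector of the chart at $x_i$. Choose $\theta\in C_c^\infty(B_{r/4};[0,1])$ with $\theta=1$ on $B_{r/6}$, and set
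\[
\theta_i=\theta(\cdot-x_i),\qquad X=\sum_i\theta_i\nu_i.
\]
The supports have bounded overlap, so $X\in C_b^\infty$ and $\sum\theta_i\le m$ for some $m$. Put $s_0=r/(24m)$.

For $t>0$ choose $\kappa(t)\in(0,t/2]$ with $\varpi(\kappa(t))<t/2$. If $y\in\overline\Omega$, $|y-x_i|<r/2$ and $0<t\le r/24$, then the graph representation shows that
\begin{equation}\label{eq:step}
\text{the ball of radius $\kappa(t)$ about $y+t\nu_i$ lies in $\Omega$.}
\end{equation}

Let $x\in\overline\Omega$ and $0<s\le s_0$. As in \cite{BZ}, we write the flow as a finite sum of translations:
\[
\Phi_s(x)=x+\sum_it_i\nu_i,\qquad t_i=\int_0^s\theta_i(\Phi_\sigma(x))\,d\sigma\ge0,\qquad\sum_it_i\le\frac r{24}.
\]
If $t_i>0$, then every partial sum, in any order, lies within $r/2$ of $x_i$. By (\ref{eq:step}), each nonzero translation ends in $\Omega$. In particular $\Phi_s(\Omega)\subset\Omega$.

If $x\in\partial\Omega$, then $|x-x_i|\le r/8$ for some $i$, and $t_i=s$ for this index. Performing this translation last, we see that $\Phi_s(x)$ lies in $\Omega$, at distance at least $\kappa(s)$ from $\partial\Omega$. The group property gives the first condition in (\ref{eq:hyp}) for all $s>0$. Finally, Gronwall's inequality gives
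\[
\kappa(s_0)\le|\Phi_{s_0}(x)-x|\le s_0e^{Cs_0}|X(x)|,\qquad x\in\partial\Omega,
\]
which is the second condition. \qed

\section{Proof of Lemma \ref{lem:comp}}\label{app:comp}

Let $\{\phi_j\}\subset\cV$ be dense in $V$. If the lemma fails for some $\epsilon$, there are $w_k\in H$ with
\[
\|\vartheta w_k\|_{H^{-5/8}}=1,\qquad\epsilon\,\cN(w_k)^2+k^2\sum_{j\le k}|(w_k,\phi_j)|^2\le1.
\]
Along a subsequence, $w_k\rightharpoonup w$ in $H^{-3/8}$. By Rellich's theorem $\|\vartheta w\|_{H^{-5/8}}=1$, while
\begin{equation}\label{eq:perp}
\langle w,\phi\rangle=0\qquad\text{for all }\phi\in V.
\end{equation}
We obtain a contradiction by showing that $w=0$.

Since $\Pi$ is symmetric and maps $H^1$ into $V$, (\ref{eq:perp}) implies $\Pi w=0$. Thus $K_\mu Sw_k\rightharpoonup y_\mu:=K_\mu w$ in $H^{-3/8}$ for every $\mu\ge\lambda_0$. Each $K_\mu Sw_k$ lies in $H$. By Fatou's lemma, $y_\mu\in H$ for almost every $\mu$, and $\int_{\lambda_0}^\infty\|y_\mu\|^2d\mu<\infty$. We can therefore fix $\lambda$ with $y_\lambda\in H$, and choose a sequence $\mu\to\infty$, $\mu>\lambda$, along which $y_\mu\in H$ and $\mu\|y_\mu\|^2\to0$.

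Put $z=y_\lambda-y_\mu$. The resolvent identity gives
\[
z=(\mu-\lambda)K_\mu y_\lambda=(\mu-\lambda)K_\lambda y_\mu.
\]
Since $w=(\mu+\cL)y_\mu$, (\ref{eq:perp}) shows that $(y_\mu,(\mu+\cL^*)K_\mu\phi)=0$ for $\phi\in V$. The operator $(\mu+\cL^*)K_\mu$ is bounded on $L^2$, so this remains true for $\phi=y_\lambda\in H$. Hence $(y_\mu,(\mu+\cL^*)z)=0$.

Now $\mu+\cL^*=\mu+\lambda+G-(\lambda+\cL)$ and $(\lambda+\cL)z=(\mu-\lambda)y_\mu$. Therefore
\[
(\mu+\lambda)\Real(y_\mu,z)=(\mu-\lambda)\|y_\mu\|^2-\Real(y_\mu,Gz).
\]
By (\ref{eq:pos}), $\Real(y_\mu,z)\ge\frac{\lambda}{2(\mu-\lambda)}\|z\|^2$. It follows that
\[
\frac\lambda2\|y_\lambda-y_\mu\|^2\le\mu\|y_\mu\|^2+C\|y_\mu\|\,\|y_\lambda-y_\mu\|.
\]
Letting $\mu\to\infty$ along the chosen sequence, we find $y_\lambda=0$. Thus $w=(\lambda+\cL)y_\lambda=0$. \qed

\end{document}
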